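\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\VMax}{V_{\mathrm{Max}}}
\newcommand{\VMin}{V_{\mathrm{Min}}}
\newcommand{\Switch}{\textnormal{\textsc{Switch}}}
\newcommand{\Advance}{\textnormal{\textsc{Advance}}}
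\newcommand{\PathPI}{\textnormal{\textsc{PathPI}}}

\title[Smoothed analysis, one switch at a time]{Smoothed analysis of deterministic discounted and mean-payoff games, one switch at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Loff and Skomra: when the payoffs of a deterministic two-player discounted or mean-payoff game are independently perturbed, a policy-iteration algorithm solves the game in polynomial time with high probability. The proof works on every graph, and the only result on games that it assumes is Shapley's theorem.

\medskip
We follow the optimal policies while the discount factor grows. Over a short step, one switch keeps them optimal, unless two unused edges are both nearly tied with the optimal choice. The probability of this is quadratic in the length of the step, and the theorem follows by summing a geometric series.

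\medskip
Unlike the earlier proofs, ours needs no analysis of biases, no separation between the values of different states, and no convergence bound for policy iteration.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Games and policy iteration}
Two players push a token along the edges of a weighted directed graph. One tries to maximize the weights collected, and the other tries to minimize them. Depending on whether the weights are discounted or averaged, we get a \emph{discounted} game \cite{Sha53} or a \emph{mean-payoff} game \cite{LL69,EM79}. In either case the players can play optimally by committing to one outgoing edge per vertex. Such a commitment is called a \emph{policy}.

Policy iteration \cite{How60,HK66} looks for optimal policies by repeatedly switching to edges that improve on the current choice. For a discount factor $\gamma$, it takes time polynomial in the size of the graph and in $\frac1{1-\gamma}$ \cite{Ye11,HMZ13}. When $\gamma$ is very close to $1$, or in the mean-payoff case, the standard switching rules can take exponential time \cite{Fri11}, although they are fast in practice.

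\subsection{Smoothed analysis}
Spielman and Teng \cite{ST04} explained the analogous behavior of the simplex method by adding a little noise to the input. A smoothed bound for mean-payoff games was announced by Boros et al.\ \cite{BEF11} and withdrawn in \cite{BEF18}. The following theorem is due to Loff and Skomra \cite{LS24}, whose proof assumes that the graph is ergodic. That assumption was recently removed by Asadi, Chatterjee and Luo \cite{ACL26} and, independently, by Loff and Skomra \cite{LS26}.

\begin{theorem}[main theorem]\label{thm:gauss}
Take any deterministic two-player discounted or mean-payoff game with $n$ states and payoffs in $[-1,1]$, and add to each payoff an independent centered Gaussian of standard deviation $1/\phi$. There is a policy-iteration algorithm that solves the resulting game in time $\poly(n,\phi)$ with probability at least $1-1/n$.
\end{theorem}

Our purpose is to give a simpler proof. We prove the theorem on arbitrary graphs, and for the whole class of distributions considered in \cite{LS24}. Theorem~\ref{thm:gauss} is the Gaussian case of the next statement, with $\eps=1/n$.

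\begin{theorem}[generalization]\label{thm:main}
Consider a deterministic two-player discounted or mean-payoff game on any graph with $n$ vertices and $m$ edges. Suppose that the payoffs are independent, and that each has mean in $[-1,1]$, variance at most $1/\phi^2$, and a density bounded by $\phi$. The policy-iteration algorithm of Figure~\ref{fig:alg} never returns a wrong answer and, for every $\eps\in(0,1]$, with probability at least $1-\eps$ it returns optimal policies within
\[
O\Bigl(\frac{n^2m^2}{\eps}\Bigl(\phi+\sqrt{\frac m\eps}\Bigr)\log\frac{2n(\phi+1)}{\eps}\Bigr)
\]
arithmetic operations and comparisons.
\end{theorem}

The bound does not depend on the discount factor, and the algorithm is told neither $\phi$ nor $\eps$. As in \cite{LS24}, the result carries over to Turing machines that read the payoffs bit by bit (Corollary~\ref{cor:oracle}). The \emph{expected} running time is also polynomial, provided that the payoffs have bounded third moments (Corollary~\ref{cor:expect}). A bound on the expectation was first obtained in \cite{ACL26}, under exponential tails.

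\subsection{Previous approaches and our approach}
The \emph{Blackwell threshold} of a game is the discount factor beyond which the optimal policies stop changing. The three known proofs share a plan. They show that, with high probability, this threshold is at most $1-1/\poly(n,\phi)$, and then they invoke the convergence bound for policy iteration at a fixed discount factor.

The first half of this plan takes work. In \cite{LS24} it goes through the ergodic equation, the generic uniqueness of bias-induced policies, and a condition number. On a general graph one must also exclude cycles of the optimal policies whose means are different but very close. For this, \cite{ACL26} proves a value-separation lemma, in addition to a separation lemma for the edges, and \cite{LS26} uses a polyhedral decomposition together with log-Lipschitz distributions.

We dispense with both halves. Our algorithm keeps the policies optimal while it raises $\gamma$, and halving $1-\gamma$ costs it a polynomial amount of work \emph{however close $\gamma$ is to $1$}. We can then afford a threshold that is exponentially close to $1$, and such a bound comes from a plain union bound over all policies.

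\subsection{Related work}
Several ingredients are borrowed. The outer loop of our algorithm, which halves $1-\gamma$, is that of \cite{LS24}. So is the observation that the weight of an unused edge is compared with a cutoff that does not depend on this weight. Loff and Skomra were in turn inspired by Frieze and Sorkin \cite{FS07}, and the argument is in the spirit of the isolation lemma \cite{MVV87}. We apply it to two edges at once. Lemma~\ref{lem:lip} is a variant of an estimate of Zwick and Paterson \cite{ZP96}, and related Lipschitz bounds for Blackwell-optimal policies appear in \cite{ACL26}. Bounding the Blackwell threshold through the coefficients of a polynomial is a standard technique, see \cite{GGK25}.

For one player, tracing the optimal policy through the range of discount factors goes back to Smallwood \cite{Sma66} and to Hordijk, Dekker and Kallenberg \cite{HDK85}. Cutting a parametric path into short steps is familiar from the smoothed analysis of the shadow vertex rule \cite{ST04} and of successive shortest paths \cite{BCM15}. What we add is the remark that, along the discount path of a deterministic game, these tools suffice for the whole theorem.

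Very recent preprints give worst-case polynomial algorithms for mean-payoff games; see Comin \cite{Com26}, who builds on work of OpenAI and of Hajiaghayi and Mittal. They rest on an elaborate recursive search for an approximate fixed point, and we make no use of them.

\subsection{Outline of the paper}
Section~\ref{sec:games} fixes the notation. Section~\ref{sec:step} shows that one switch suffices for a step that is not \emph{bad}, and Section~\ref{sec:smoothed} shows that bad steps are rare. Section~\ref{sec:alg} presents the algorithm and proves Theorem~\ref{thm:main} and its corollaries.

\subsection{Technical summary}
The reduced cost of an edge is a Lipschitz function of $\gamma$, with a constant that stays bounded as $\gamma\to1$. In a step from $\gamma=a$ to $\gamma=b$, the only edges that matter are therefore the unused ones whose reduced cost is $O(b-a)$. If there is just one, we switch to it if necessary. The probability that there are two is at most $\bigl(K\frac{b-a}{1-a}\bigr)^2$, for a polynomial $K$, because deleting both edges leaves the value unchanged and makes it independent of their weights. When a step fails, we cut it in half. The expected number of failures while halving $1-\gamma$ is then at most
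\[
\sum_{d\ge0}2^d\min\{1,K^24^{-d}\}\le 4K .
\]

\section{Deterministic discounted and mean-payoff games}\label{sec:games}

A game is given by a directed graph $([n],E)$ with $m$ edges, a partition $[n]=\VMax\uplus\VMin$, and a vector $r\in\R^E$ of payoffs, which we call \emph{weights}. Every vertex has an outgoing edge. Loops are allowed and parallel edges are not, so $n\le m\le n^2$. We write $W\coloneqq\|r\|_\infty$.

A policy $\sigma$ of Max selects an outgoing edge at each vertex of $\VMax$, and a policy $\tau$ of Min does the same on $\VMin$. We view the \emph{pair} $\pi=(\sigma,\tau)$ as a set of $n$ edges. There are at most $n^n$ pairs. From a vertex $i$, the edges of $\pi$ trace a path followed by a cycle that is repeated forever. If $x_0,x_1,\dots$ are the weights along this play, we put
\[
\lambda^\pi_i(\gamma)\coloneqq(1-\gamma)\sum_{t\ge0}\gamma^tx_t\qquad(0\le\gamma<1),
\]
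and we let $\lambda_i^\pi(1)$ be the mean weight of the cycle. Thus $\gamma=1$ stands for the mean-payoff game. Note that $|\lambda^\pi_i(\gamma)|\le W$.

A pair $(\sigma,\tau)$ is \emph{optimal at $\gamma$} if
\begin{equation}\label{eq:saddle}
\lambda_i^{\sigma',\tau}(\gamma)\le\lambda_i^{\sigma,\tau}(\gamma)\le\lambda_i^{\sigma,\tau'}(\gamma)\qquad\text{for all } i,\sigma',\tau'.
\end{equation}
In that case $\lambda_i^{\sigma,\tau}(\gamma)$ equals the \emph{value} $\lambda_i(\gamma)\coloneqq\max_{\sigma'}\min_{\tau'}\lambda_i^{\sigma',\tau'}(\gamma)$. Solving the game means finding an optimal pair. A pair is \emph{Blackwell optimal} if it is optimal at every $\gamma<1$ close enough to $1$.

\begin{definition}
For $\gamma<1$, the \emph{reduced cost} of an edge $e=(i,j)$ with respect to $\pi$ is
\[
c^\pi_e(\gamma)\coloneqq(1-\gamma)r_e+\gamma\lambda^\pi_j(\gamma)-\lambda^\pi_i(\gamma).
\]
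It is zero when $e\in\pi$. The edge is \emph{improving} for $\pi$ at $\gamma$ if $i\in\VMax$ and $c_e^\pi(\gamma)>0$, or if $i\in\VMin$ and $c_e^\pi(\gamma)<0$. We write $c_e(\gamma)$ for the same expression with $\lambda$ in place of $\lambda^\pi$, so that $c_e(\gamma)=c_e^\pi(\gamma)$ whenever $\pi$ is optimal at $\gamma$.
\end{definition}

We use Shapley's theorem in its usual form for turn-based games.

\begin{theorem}[\cite{Sha53}, see also \cite{HMZ13}]\label{thm:shapley}
Let $0\le\gamma<1$. Some pair is optimal at $\gamma$. Moreover, a pair is optimal at $\gamma$ if and only if it has no improving edge at $\gamma$.
\end{theorem}

We denote by $\Switch(\pi,\gamma)$ the result of one round of the greedy all-switches rule, applied to both players. At each vertex that has an improving outgoing edge, it replaces the edge of $\pi$ by an improving edge with the largest $|c^\pi_e(\gamma)|$, breaking ties by index. This takes $O(m)$ operations: one computes $\lambda^\pi(\gamma)$ at one vertex of each cycle of $\pi$, and propagates it backwards along $\pi$.

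\section{Small changes of the discount factor}\label{sec:step}

In this section the weights are arbitrary.

\begin{lemma}\label{lem:lip}
Each function $\lambda_i^\pi$ is $6nW$-Lipschitz on $[0,1]$. The functions $c^\pi_e$ and $c_e$ are $14nW$-Lipschitz on $[0,1)$.
\end{lemma}

\begin{proof}
Let $x_0,x_1,\dots$ be the weights along the play from $i$, let $\mu\coloneqq\lambda_i^\pi(1)$, and put $s_t\coloneqq\sum_{u\le t}(x_u-\mu)$. Full turns around the cycle contribute nothing to $s_t$, and at most $n$ terms remain, so $|s_t|\le2nW$. For $\gamma<1$, summation by parts gives
\[
\lambda_i^\pi(\gamma)-\mu=(1-\gamma)^2\sum_{t\ge0}\gamma^ts_t .
\]
This tends to $0$ as $\gamma\to1$, and its derivative has absolute value at most
\[
2nW\Bigl(2(1-\gamma)\sum_{t\ge0}\gamma^t+(1-\gamma)^2\sum_{t\ge1}t\gamma^{t-1}\Bigr)=6nW .
\]
Maxima and minima preserve Lipschitz constants, so $\lambda_i$ is also $6nW$-Lipschitz. The three terms of a reduced cost then have Lipschitz constants $W$, $W+6nW$ and $6nW$.
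\end{proof}

In particular, we may let $\gamma\to1$ in \eqref{eq:saddle}: a Blackwell-optimal pair solves the mean-payoff game.

\begin{definition}
Let $0\le a<b<1$. An edge $e$ is \emph{close} for the step $[a,b]$ if $|c_e(a)|\le14nW(b-a)$. The step is \emph{bad} if there are a pair $\pi$ optimal at $a$ and two distinct close edges outside $\pi$.
\end{definition}

\begin{lemma}\label{lem:switch}
Suppose that $\pi$ is optimal at $a$ and that the step $[a,b]$ is not bad. Then $\pi$ has at most one improving edge at $b$, and $\Switch(\pi,b)$ is optimal at $b$.
\end{lemma}

\begin{proof}
If $\pi$ has no improving edge at $b$, then it is optimal at $b$ and $\Switch$ leaves it alone. Otherwise, let $e\notin\pi$ be improving at $b$. It is not improving at $a$, so $c^\pi_e$ vanishes somewhere in $[a,b]$. By Lemma~\ref{lem:lip}, $e$ is close. Hence $e$ is the only close edge outside $\pi$, and so the only improving edge.

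Now let $\pi'$ be optimal at $b$, so that $\pi'\ne\pi$. Every edge $f\in\pi'$ has $c_f(b)=0$ and is therefore close, again by Lemma~\ref{lem:lip}. It follows that $\pi'\setminus\pi=\{e\}$, that is, $\pi'=\Switch(\pi,b)$.
\end{proof}

\section{Smoothed analysis}\label{sec:smoothed}

From now on, the weights are independent random variables with densities bounded by $\phi$. For $R>0$ we put
\[
K(R)\coloneqq20\,nmR\phi .
\]

\begin{lemma}\label{lem:bad}
For any fixed $0\le a<b<1$ and $R>0$,
\[
\Prob\bigl(W\le R\text{ and $[a,b]$ is bad}\bigr)\le\Bigl(K(R)\,\frac{b-a}{1-a}\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
Fix distinct edges $e,f$ that are both avoided by some pair. Deleting them leaves a valid game. Let $\lambda'$ be its value vector at $a$, which is a function of the remaining weights only.

Suppose that some pair $\pi$ is optimal at $a$ in the full game and avoids $e$ and $f$. It has no improving edge in the smaller game either, so $\lambda(a)=\lambda^\pi(a)=\lambda'$ by Theorem~\ref{thm:shapley}. Writing $e=(i,j)$, we get
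\[
c_e(a)=(1-a)(r_e-Z_e),\qquad\text{where } Z_e\coloneqq\frac{\lambda'_i-a\lambda'_j}{1-a},
\]
and likewise for $f$. If moreover $W\le R$ and both edges are close, then
\begin{equation}\label{eq:window}
|r_e-Z_e|\le\alpha\quad\text{and}\quad|r_f-Z_f|\le\alpha,\qquad\text{where }\alpha\coloneqq14nR\,\frac{b-a}{1-a}.
\end{equation}
Conditionally on the remaining weights, $Z_e$ and $Z_f$ are constants, while $r_e$ and $r_f$ are independent with densities at most $\phi$. So \eqref{eq:window} has probability at most $(2\alpha\phi)^2$. There are at most $m^2/2$ choices of $\{e,f\}$, and $28^2/2\le20^2$.
\end{proof}

\section{An efficient algorithm for random games}\label{sec:alg}

\subsection{A crude bound on the Blackwell threshold}\label{sec:crude}
Fix a pair $\pi$ and an edge $e=(i,j)\notin\pi$. Let $(x_t)$ be the weights along the play of $\pi$ from $i$. Let $(y_t)$ be the weights along the play that first takes $e$ and then follows $\pi$. Then $c^\pi_e(\gamma)=(1-\gamma)\sum_t(y_t-x_t)\gamma^t$. From time $n$ on, the two plays repeat cycles, of lengths $p,q\le n$. Therefore
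\[
Q(\gamma)\coloneqq(1-\gamma^p)(1-\gamma^q)\sum_{t\ge0}(y_t-x_t)\gamma^t
\]
is a polynomial of degree less than $3n$, with the same sign as $c^\pi_e$ on $[0,1)$. Each of its coefficients is a signed sum of at most eight weights. Expanding around $1$, we get
\begin{equation}\label{eq:expand}
Q(1-z)=\sum_{k<3n}\ell_k(r)z^k,\qquad\sum_k|\ell_k(r)|\le8W\sum_{t<3n}2^t\le8^{n+1}W,
\end{equation}
where the $\ell_k$ are linear forms with integer coefficients that depend only on $\pi$ and $e$.

The first nonzero number among $\ell_0(r),\ell_1(r),\dots$ gives the sign of $c^\pi_e$ near $1$. If there is none, then $c^\pi_e$ is identically zero. Thus we can test whether $\pi$ is Blackwell optimal in $O(mn^2)$ operations.

Observe also that every nonzero linear form $\ell$ with integer coefficients satisfies
\begin{equation}\label{eq:anti}
\Prob(|\ell(r)|\le\delta)\le2\delta\phi\qquad\text{for all }\delta>0,
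\end{equation}
as one sees by conditioning on all the weights except one that occurs in $\ell$.

\begin{lemma}\label{lem:threshold}
Let $R>0$ and $D\ge0$. Outside an event of probability at most $16m(8n)^nR\phi\,2^{-D}$, if $W\le R$, then every pair that is optimal at $1-2^{-D}$ is optimal at all $\gamma\in[1-2^{-D},1)$.
\end{lemma}

\begin{proof}
Fix $\pi$ and $e\notin\pi$. The forms $\ell_k$ are not all zero, because $Q(0)=y_0-x_0$ is the difference between the weights of two distinct edges. Let $\ell_k$ be the first nonzero form, and put $\delta\coloneqq8^{n+1}R\,2^{-D}$. If $W\le R$ and $0<z\le2^{-D}$, then \eqref{eq:expand} gives $|z^{-k}Q(1-z)-\ell_k(r)|\le\delta$. Hence $c_e^\pi$ has constant sign on $[1-2^{-D},1)$, unless $|\ell_k(r)|\le\delta$. Apply \eqref{eq:anti} to each of the at most $mn^n$ choices of $(\pi,e)$, and conclude by Theorem~\ref{thm:shapley}.
\end{proof}

\subsection{The algorithm in the real model}
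The algorithm is given in Figure~\ref{fig:alg}. It receives the discount factor $\bar\gamma$ of the game to be solved, with $\bar\gamma=1$ for a mean-payoff game, and it passes through the discount factors
\[
\gamma_k\coloneqq\min\{1-2^{-k},\bar\gamma\}\qquad(k\ge0).
\]
We say that $\pi$ is \emph{final} if $\bar\gamma<1$ and $\pi$ is optimal at $\bar\gamma$, or if $\bar\gamma=1$ and $\pi$ is Blackwell optimal. A final pair solves the game, and finality can be tested in $O(mn^2)$ operations.

\begin{figure}[t]
\begin{small}
\begin{algorithmic}[1]
\Procedure{Advance}{$\pi,a,b$}\Comment{$\pi$ is optimal at $a$, the output is optimal at $b$}
  \State $\pi'\gets\Switch(\pi,b)$
  \If{$\pi'$ has no improving edge at $b$}
    \State \Return $\pi'$
  \EndIf
  \State $\pi\gets\Advance(\pi,a,\frac{a+b}2)$\Comment{the call \emph{splits}}
  \State \Return $\Advance(\pi,\frac{a+b}2,b)$
\EndProcedure
\end{algorithmic}
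\medskip
\begin{algorithmic}[1]
\Procedure{PathPI}{$\pi,\bar\gamma$}\Comment{any pair $\pi$ will do}
  \State $\pi\gets\Switch(\pi,0)$, \ $k\gets0$
  \While{$\pi$ is not final}
    \State $k\gets k+1$
    \State $\pi\gets\Advance(\pi,\gamma_{k-1},\gamma_k)$\Comment{\emph{phase} $k$}
  \EndWhile
  \State \Return $\pi$
\EndProcedure
\end{algorithmic}
\end{small}
\caption{Policy iteration along the discount path.}\label{fig:alg}
\end{figure}

The pair $\Switch(\pi,0)$ takes an edge of best weight at every vertex, so it is optimal at $0$. By induction and Theorem~\ref{thm:shapley}, every call $\Advance(\pi,a,b)$ receives a pair optimal at $a$, and if it returns, its output is optimal at $b$. Thus the policies change only through improving switches, and the measure of progress is the discount factor at which they are optimal.

Let $N_k$ be the number of calls to $\Advance$ in phase $k$, including recursive calls. It is $0$ if the phase is never started, and a priori it may be infinite. For Theorem~\ref{thm:main} we only need the next proposition with $A=\{W\le R\}$.

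\begin{proposition}\label{prop:phase}
For every $k\ge1$, every $R>0$ and every event $A\subseteq\{W\le R\}$,
\[
\E(N_k\mathbf 1_A)\le\bigl(1+8K(R)\bigr)\sqrt{\Prob(A)} .
\]
\end{proposition}

\begin{proof}
Write $K\coloneqq K(R)$ and $p\coloneqq\Prob(A)$, and assume $p>0$. A call at recursion depth $d\ge0$ works on one of the $2^d$ equal parts $[a,b]$ of $[\gamma_{k-1},\gamma_k]$. These parts do not depend on the weights, and each is used at most once. They satisfy $b-a\le2^{-k-d}$ and $1-a\ge2^{-k}$, so $\frac{b-a}{1-a}\le2^{-d}$.

By Lemma~\ref{lem:switch}, the call on $[a,b]$ can split only if $[a,b]$ is bad. By Lemma~\ref{lem:bad}, the number $S$ of calls that split therefore satisfies
\[
\E(S\mathbf 1_A)\le\sum_{d\ge0}2^d\min\{p,K^24^{-d}\}\le\sum_{2^d\le K/\sqrt p}2^dp+\sum_{2^d>K/\sqrt p}K^22^{-d}\le4K\sqrt p .
\]
Finally, $N_k\le1+2S$ and $p\le\sqrt p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
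The algorithm only returns final pairs, so it is correct. Put
\[
R\coloneqq1+\frac1\phi\sqrt{\frac{3m}\eps},\qquad K\coloneqq K(R),\qquad D\coloneqq\Bigl\lceil\log_2\frac{48m(8n)^nR\phi}{\eps}\Bigr\rceil .
\]
Each of the following three events has probability at most $\eps/3$.
\begin{enumerate}
\item $W>R$. This follows from Chebyshev's inequality and a union bound over the edges.
\item $W\le R$, and phase $D+1$ is started. Indeed, after $D$ phases the current pair is optimal at $\gamma_D$. If $\gamma_D=\bar\gamma$, the pair is final. Otherwise $\gamma_D=1-2^{-D}<\bar\gamma$, and the pair is final outside the event of Lemma~\ref{lem:threshold}.
\item $W\le R$, and $N_1+\dots+N_D>3D(1+8K)/\eps$. This follows from Proposition~\ref{prop:phase} and Markov's inequality.
\end{enumerate}
If none of them occurs, the algorithm stops after $O(DK/\eps)$ calls, each costing $O(m)$ operations, and at most $D+1$ tests of finality, each costing $O(mn^2)$. Since $K\ge n^2$, the total is $O(mDK/\eps)$. It remains to substitute $K=20nm(\phi+\sqrt{3m/\eps})$ and $D=O\bigl(n\log\frac{2n(\phi+1)}\eps\bigr)$.
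\end{proof}

\begin{remark}\label{rem:plain}
Splitting serves to find the right step length without knowing $\phi$. If $\phi$ and $\eps$ are given, one can instead cut every phase into $2^d$ equal steps, where $2^d$ is the least power of two above $3DK^2/\eps$. At each step, run ordinary two-player policy iteration from the current pair. By Lemma~\ref{lem:bad}, the probability that $W\le R$ and some step of the first $D$ phases is bad is at most $D2^d\cdot K^24^{-d}\le\eps/3$. Outside this event and the events (1) and (2), Lemma~\ref{lem:switch} shows that policy iteration makes at most one switch per step, whatever its switching rule. So the algorithm of \cite{LS24}, with nothing changed but a slower schedule for $\gamma$, also runs in polynomial time with probability at least $1-\eps$.
\end{remark}

\subsection{Expected running time}

\begin{corollary}\label{cor:expect}
Suppose that the weights are independent, with densities bounded by $\phi$ and $\E|r_e|^3\le M^3$ for all $e$. Then the expected number of operations of $\PathPI$ is polynomial in $n$ and $\phi M$. In particular, it is $\poly(n,\phi)$ in the setting of Theorem~\ref{thm:gauss}.
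\end{corollary}

\begin{proof}
For $s\ge1$, put $R_s\coloneqq M(m2^{s+1})^{1/3}$, so that $\Prob(W>R_s)\le2^{-s-1}$. Let $D_s$ be the least positive integer for which the bound of Lemma~\ref{lem:threshold}, with $R=R_s$, is at most $2^{-s-1}$. Let $B_s$ be the event that $W\le R_s$ and at most $D_s$ phases are started, and let $B_0\coloneqq\emptyset$. As in item (2) above, $\Prob(B_s)\ge1-2^{-s}$. The events $B_s\setminus B_{s-1}$ thus cover almost every outcome, and have probability at most $2^{1-s}$. By Proposition~\ref{prop:phase}, the expected number of calls is at most
\[
\sum_{s\ge1}D_s\bigl(1+8K(R_s)\bigr)2^{(1-s)/2}.
\]
Here $D_s=O(n\log2n+\log(2+\phi M)+s)$ and $K(R_s)=O(nm^{4/3}\phi M\,2^{s/3})$, so the sum is polynomially bounded. Each call, together with at most one test of finality, costs $O(mn^2)$. For Gaussian perturbations, take $M=O(1+1/\phi)$.
\end{proof}

\subsection{The algorithm in the oracle model}
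In the oracle model of \cite{LS24}, a Turing machine is given the graph and a rational $\bar\gamma$, and it obtains the binary digits of the weights on request.

\begin{corollary}\label{cor:oracle}
Under the assumptions of Theorem~\ref{thm:main}, $\PathPI$ can be simulated in the oracle model. With probability at least $1-\eps$, the simulation takes time polynomial in $n$, $\phi$, $|\log\phi|$, $1/\eps$ and the bit length $L$ of $\bar\gamma$.
\end{corollary}

\begin{proof}
The algorithm consults the weights only by testing the signs of linear forms: reduced costs, sums and differences of two of them, and the forms in \eqref{eq:expand}. Each form has rational coefficients, which are determined by the outcomes of the earlier tests. The machine computes these coefficients and clears the denominators. If the form is zero, its sign is known. Otherwise, the machine reads digits of the weights until the sign is certain.

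Let $T$ be the bound of Theorem~\ref{thm:main} for $\eps/2$. The discount factors used in the first $T$ operations have $O(T+L)$ bits, so the integer coefficients of the forms have at most $B=\poly(n,T,L)$ bits. Each test has three outcomes, so at most $3^T$ forms can occur in these operations, over all possible weights. By \eqref{eq:anti}, with probability at least $1-\eps/2$, all the nonzero ones satisfy $|\ell(r)|>\eps/(4\phi3^T)$. Then $B+O(T+|\log\phi|+\log(m/\eps))$ digits after the binary point decide every test. The integer parts of the weights have $O(1+\log R)$ digits, since $W\le R$ on the good event in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

The smoothed bound for policy iteration comes down to two facts: reduced costs move slowly with the discount factor, and two of them are rarely small together. We end with three remarks.

\medskip\noindent\textbf{1.} We have reproved the main theorem of \cite{LS24} with a different algorithm. Our argument does not show that the Blackwell threshold of a random game is at most $1-1/\poly(n,\phi)$, nor that the original schedule of \cite{LS24} is efficient. For these facts one still needs \cite{LS24,ACL26,LS26}.

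\medskip\noindent\textbf{2.} $\PathPI$ halts with probability $1$, but on degenerate weights $\Advance$ might split forever. In the real model, interleaving it with any terminating algorithm removes this defect at the cost of a factor of two. The variant in Remark~\ref{rem:plain} halts on every input as it stands, because the finitely many polynomials $Q$ have constant signs near $1$.

\medskip\noindent\textbf{3.} For stochastic games, the deletion argument of Lemma~\ref{lem:bad} is still available, but the Lipschitz constant in Lemma~\ref{lem:lip} can be exponential. Christ and Yannakakis \cite{CY23} showed that Howard's rule is not smoothed polynomial in that setting. \emph{Is the expected number of switches along the discount path polynomial for stochastic games with perturbed payoffs?}

\end{document}
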